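\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newtheorem{prob}[thm]{Problem}
\numberwithin{equation}{section}

\newcommand{\nb}{\mathcal{N}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\pack}{pack}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\CAT}{CAT}

\begin{document}

\title{Packing relatively Morse subgroups, and two problems on width}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the bounded packing theorem of Hruska and Wise to relatively Morse subgroups of an arbitrary finitely generated group. For a relatively quasiconvex subgroup of a relatively hyperbolic group, we determine up to constants how many cosets can be pairwise close. The main tool is a coarse Helly theorem for Morse subsets of any connected graph, with an asymptotically optimal radius.

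We also solve two problems of Hruska and Wise. Relatively quasiconvex subgroups can have infinite width, and we characterize the relatively hyperbolic groups in which this happens. In the other direction, we construct a finitely presented relatively hyperbolic group with a finitely generated, free, malnormal, purely loxodromic subgroup that is not relatively quasiconvex.
\end{abstract}

\maketitle

\section{Introduction}

Only boundedly many cosets of a quasiconvex subgroup of a word hyperbolic group can be pairwise close. This fact underlies the finite width theorem of Gitik--Mitra--Rips--Sageev \cite{GMRS}. Hruska and Wise named the property \emph{bounded packing}. They proved it for a relatively quasiconvex subgroup of a relatively hyperbolic group, provided that its intersection with each maximal parabolic subgroup has bounded packing there \cite[Theorem~1.1]{HW}.

Later work dispensed with hyperbolicity of the ambient group, for subgroups without such arbitrary parabolic parts. Antol\'in--Mj--Sisto--Taylor \cite{AMST} treated stable subgroups, and Tran \cite{Tran} treated all Morse subgroups of finitely generated groups. Haettel--Hoda--Petyt \cite{HHP} treated hierarchically quasiconvex subgroups of hierarchically hyperbolic groups.

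We prove a quantitative packing theorem that contains the theorems of Hruska--Wise and of Tran. We then settle the two problems in \cite{HW} about the relation between relative quasiconvexity and the intersections of conjugates.

\subsection{Bounded packing}

Let $G$ be a finitely generated group with a word metric $d$. For subgroups $Q\le P\le G$, let $\pack_{P,Q}(D)$ be the supremum of the sizes of families of left cosets of $Q$ in $P$ with pairwise distances at most $D$. Then $Q$ has bounded packing in $P$ if this number is finite for every $D$. The choice of metric does not affect finiteness \cite[Lemma~2.2]{HW}. For $H\le G$, let $\gr_H(R)$ be the number of left cosets of $H$ that meet the ball of radius $R$ about the identity.

We call $H$ \emph{relatively Morse} if it becomes a Morse subset of $G$ after we adjoin finitely many $H$--orbits of cosets, called \emph{cusps}, which diverge from one another away from $H$. The cusps are \emph{isolated} if their distinct $G$--translates have bounded coarse intersections. See Definition~\ref{def:RelMorse}.

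\begin{thm}\label{thm:Packing}
Let $H$ be a relatively Morse subgroup of a finitely generated group $G$. Let $P_1,\dots,P_k$ be the $G$--stabilizers of representatives of the $H$--orbits of cusps, and let $Q_i=H\cap P_i$. Then $H$ has bounded packing in $G$ if and only if each $Q_i$ has bounded packing in $P_i$. More precisely, there is a constant $C$ such that for all $D\ge0$ and all $i$,
\begin{gather}
\pack_{G,H}(D)\ \ge\ \max\bigl\{\gr_H(D/2),\ \pack_{P_i,Q_i}(D)\bigr\},\label{eq:Lower}\\
\pack_{G,H}(D)\ \le\ C^{D+1}\Bigl(1+\sum_{j=1}^k\pack_{P_j,Q_j}(D+C)\Bigr).\label{eq:Upper}
\end{gather}
If the cusps are isolated, then
\begin{equation}\label{eq:Sharp}
\pack_{G,H}(D)\ \le\ \gr_H(4D+C)+\sum_{j=1}^k\pack_{P_j,Q_j}(D+C).
\end{equation}
\end{thm}

Morse subgroups are the case $k=0$. A relatively quasiconvex subgroup of a relatively hyperbolic group is relatively Morse, with isolated cusps that are peripheral cosets (Proposition~\ref{prop:RelQC}). In both cases \eqref{eq:Lower} and \eqref{eq:Sharp} determine $\pack_{G,H}$ up to a constant factor and an affine change of variable.

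\subsection{Pairwise close Morse subsets}

The arguments of \cite{HW,AMST,Tran} pass through finite height. As in \cite{HHP}, we use a coarse Helly theorem instead. Such theorems are known for quasiconvex subsets of hyperbolic spaces \cite{CDV} and in hierarchically hyperbolic spaces \cite{HHP}. For Morse subsets no hypothesis on the space is needed.

\begin{thm}\label{thm:Helly}
For each Morse gauge $\mu$ and each $\epsilon>0$ there is a constant $C$ with the following property. If finitely many $\mu$--Morse subsets of a connected graph have pairwise distances at most $D$, then some vertex lies within $(1+\epsilon)D+C$ of all of them.
\end{thm}

The radius does not depend on the number of subsets, in contrast with \cite[Proposition~1.3]{HW}. The coefficient of $D$ cannot be taken less than $1$ (Remark~\ref{rem:Optimal}).

\subsection{Width and malnormality}

Let $(G,\PP)$ be relatively hyperbolic. The \emph{width} of $H\le G$ is the supremum of the sizes of families of distinct cosets $g_iH$ such that every $g_iHg_i^{-1}\cap g_jHg_j^{-1}$ is infinite and nonparabolic. Hruska and Wise proved that a relatively quasiconvex subgroup has finite width under their peripheral packing hypothesis \cite[Theorem~1.4]{HW}, and asked whether the hypothesis can be dropped \cite[Problem~1.5]{HW}. Sardar \cite{Sardar} gave a positive answer for dynamically malnormal subgroups. In general the answer is negative, and peripheral packing is exactly the obstruction.

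\begin{thm}\label{thm:Width}
Let $G$ be hyperbolic relative to a collection $\PP$ of proper subgroups. The following are equivalent.
\begin{enumerate}
\item Every \textup{[}finitely generated\textup{]} relatively quasiconvex subgroup of $G$ has finite width.
\item For each $P\in\PP$, every \textup{[}finitely generated\textup{]} subgroup of $P$ has bounded packing in $P$.
\end{enumerate}
\end{thm}

Swarup asked whether, conversely, finite height forces a finitely presented subgroup of a word hyperbolic group to be quasiconvex \cite[Question~1.8]{Bestvina}. As a relative version, Hruska and Wise asked for a relatively malnormal subgroup that is not quasiconvex \cite[Problem~9.4]{HW}. Free groups have malnormal subgroups of infinite rank, so the problem is to find a finitely generated example. Ours is malnormal in the ordinary sense and has no parabolic elements.

\begin{thm}\label{thm:Malnormal}
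There is a finitely presented group $G$, hyperbolic relative to a finitely presented proper subgroup, and a free subgroup $H\le G$ of finite rank such that:
\begin{enumerate}
\item every nontrivial element of $H$ is loxodromic;
\item $H\cap gHg^{-1}$ is trivial for every $g\in G-H$;
\item $H$ is not relatively quasiconvex, and is distorted in $G$.
\end{enumerate}
\end{thm}

We do not settle Swarup's question for word hyperbolic groups.

\subsection{Overview}

Section~\ref{sec:Helly} proves Theorem~\ref{thm:Helly}. Section~\ref{sec:RelMorse} defines relatively Morse subgroups and gives examples, and Section~\ref{sec:Packing} proves Theorem~\ref{thm:Packing}. Theorem~\ref{thm:Width} is proved in Section~\ref{sec:Width}. In Section~\ref{sec:Complex} we build an infinite colored $2$--complex with finitely generated fundamental group, and in Section~\ref{sec:Malnormal} we use it to prove Theorem~\ref{thm:Malnormal}.

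\section{A Helly theorem for Morse subsets}\label{sec:Helly}

Paths in a graph are edge paths, and subsets are sets of vertices. We write $\nb_r(Y)$ for the closed $r$--neighborhood of $Y$, and $[x,y]$ for a geodesic. The subpath of $q$ from $x$ to $y$ is $q[x,y]$.

\begin{defn}
A path is a \emph{$K$--quasigeodesic} if the length of each subpath is at most $K$ times the distance between its endpoints. Given a function $\mu\colon[1,\infty)\to\mathbb{N}$, called a \emph{Morse gauge}, a nonempty set $Y$ is \emph{$\mu$--Morse} if for all $K$ every $K$--quasigeodesic with endpoints in $Y$ lies in $\nb_{\mu(K)}(Y)$.
\end{defn}

We will often use the following standard observation.

\begin{lem}\label{lem:Turn}
Let $q$ be a $K$--quasigeodesic, let $b$ be either of its endpoints, and let $u$ be a vertex of $q$ closest to a vertex $a$. Then $[a,u]\,q[u,b]$ is a $(2K+1)$--quasigeodesic.
\end{lem}

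\begin{proof}
For $v\in[a,u]$ and $w\in q$ we have $d(v,u)\le d(v,w)$, and hence $d(u,w)\le2d(v,w)$. So the subpath from $v$ to $w$ has length at most $(1+2K)d(v,w)$.
\end{proof}

The last step of the next proof uses the idea that a short path between points of a Morse set must return near the set, which is due to Dru\c{t}u--Mozes--Sapir \cite{DMS}.

\begin{proof}[Proof of Theorem~\ref{thm:Helly}]
Fix $K>5$ with $6/(K-5)\le\epsilon$. Put $M=\mu(K)$ and $b=D+3M$. Choose a vertex $x$ minimizing $r=\max_Y d(x,Y)$, where $Y$ ranges over the family.

Choose a member $Y_0$ with $d(x,Y_0)=r$, and $p\in Y_0$ with $d(x,p)=r$. By minimality of $r$, some member $Y_1$ has $d(p,Y_1)\ge r$. Choose $y\in Y_1$ with $d(x,y)\le r$, and a geodesic from $y$ to a point of $Y_1\cap\nb_D(Y_0)$. This geodesic lies in $\nb_M(Y_1)$. Let $z$ be its first vertex in $\nb_{D+2M}(Y_0)$, let $z'$ be a point of $Y_0$ closest to $z$, and put $s=d(p,z')$. Then
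\[
r\le d(p,Y_1)\le s+b.
\]
Since $d(y,z)\le2r+s+b$, the path
\[
\alpha=[p,x]\,[x,y]\,[y,z]\,[z,z']
\]
has length at most $4r+s+2b\le5s+6b$.

We claim that every vertex $u$ of $\alpha$ in $\nb_M(Y_0)$ is within $3M$ of $p$ or $z'$. This is clear on $[p,x]$ and $[z,z']$, which realize distances to $Y_0$. On $[y,z]$ the only candidate is $z$. If $u\in[x,y]$, then $d(x,u)\ge r-M$, so $d(u,y)\le M$ and $d(y,Y_0)\le2M$. Thus $z=y$ and $d(u,z')\le3M$, proving the claim.

Give cost $1$ to the edges of $\alpha$ and cost $K$ to all other edges, and let $\beta$ be a cheapest path from $p$ to $z'$. Each subpath of $\beta$ costs no more than a geodesic with the same endpoints. Hence $\beta$ is a $K$--quasigeodesic and lies in $\nb_M(Y_0)$. For each integer $j$ with $3M<j<s-3M$, the path $\beta$ has a vertex at distance $j$ from $p$. By the claim this vertex is not on $\alpha$, so the edge of $\beta$ arriving there costs $K$. Comparing the costs of $\beta$ and $\alpha$ gives
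\[
K(s-6M-1)\le5s+6b.
\]
Therefore $r\le s+b\le(1+\epsilon)(D+3M)+K(6M+1)/(K-5)$.
\end{proof}

\begin{rem}\label{rem:Optimal}
Single vertices are Morse with gauge $0$. Three equally spaced vertices on a cycle of length $3D$ have pairwise distances $D$, and every vertex is at least $D$ from one of them.
\end{rem}

\section{Relatively Morse subgroups: Definition and examples}\label{sec:RelMorse}

We now work in the Cayley graph of a group $G$ with respect to a finite generating set.

\begin{defn}[Relatively Morse]\label{def:RelMorse}
Let $H\le G$, and let $\E$ be an $H$--invariant family of left cosets of subgroups of $G$, with finitely many $H$--orbits. We say $H$ is \emph{relatively Morse} with \emph{cusps} $\E$ if the following hold.
\begin{enumerate}
\item[(M1)] The set $Y=H\cup\bigcup_{E\in\E}E$ is Morse.
\item[(M2)] For each $R$ there is $R'$ such that $\nb_R(E)\cap\nb_R(E')\subseteq\nb_{R'}(H)$ for all distinct $E,E'\in\E$.
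\end{enumerate}
The cusps of a coset $gH$ are the members of $g\E$. The cusps are \emph{isolated} if for each $R$ the sets $\nb_R(E)\cap\nb_R(E')$ have uniformly bounded diameter, for distinct $E,E'\in G\E$.
\end{defn}

The subgroups whose cosets form $\E$ need not be Morse, malnormal or finitely generated.

\begin{exmp}
Let $G=P*_A B$, generated by finite generating sets of $P$ and $B$, and suppose $A$ is Morse in $G$. For any $Q$ with $A\le Q\le P$, the subgroup $H=Q*_A B$ is relatively Morse with cusps $\{hP\mid h\in H\}$. Indeed, the Bass--Serre tree shows that a path leaving $Y=HP$ at a point $y$ first returns to $Y$ in the coset $yA\subseteq Y$, which gives (M1). It also shows that a path joining distinct cusps meets $H$, which gives (M2). So $H$ has bounded packing in $G$ exactly when $Q$ has bounded packing in $P$.
\end{exmp}

We turn to the main example. As in \cite{HW}, a finitely generated group $G$ is \emph{hyperbolic relative to} $\PP$ if it acts on a connected, fine, hyperbolic graph with finite edge stabilizers and finitely many orbits of edges, and $\PP$ represents the conjugacy classes of infinite vertex stabilizers. Here \emph{fine} means that each edge lies in finitely many embedded cycles of each length. A \emph{relative geodesic} is a geodesic in the Cayley graph obtained by adding all elements of the groups in $\PP$ as generators. A subgroup $H$ is \emph{relatively quasiconvex} if, for some $\sigma$, the vertices of all relative geodesics with endpoints in $H$ lie in $\nb_\sigma(H)$.

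We use three facts about the word metric. They are Theorem~4.1 and Lemma~4.15 of \cite{DS}, and Lemma~8.8 of \cite{Hruska}.
\begin{enumerate}
\item[(F1)] For each $R$, the sets $\nb_R(E)\cap\nb_R(E')$ have uniformly bounded diameter, for distinct peripheral cosets $E,E'$.
\item[(F2)] For all $K,R$ there is $\tau$ such that, for each peripheral coset $E$, every $K$--quasigeodesic with endpoints in $\nb_R(E)$ lies in $\nb_\tau(E)$.
\item[(F3)] For each $K$ there is $\nu$ such that every vertex of a relative geodesic is within $\nu$ of every $K$--quasigeodesic with the same endpoints.
\end{enumerate}

\begin{prop}\label{prop:RelQC}
A relatively quasiconvex subgroup $H$ of a relatively hyperbolic group is relatively Morse, with isolated cusps that are peripheral cosets.
\end{prop}

\begin{proof}
Let $\E$ be the family of peripheral cosets meeting $\nb_\sigma(H)$. It has finitely many $H$--orbits and is isolated by (F1). Below, ``near'' means within a distance bounded in terms of $G$, $H$ and the constant $K$ or $R$ under discussion. We first show:
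\begin{enumerate}
\item[$(*)$] Each vertex of a $K$--quasigeodesic $q$ with endpoints in $H$ lies on a subpath whose endpoints are near $H$, and which stays either near $H$ or near a single member of $\E$.
\end{enumerate}
Let $v_0,\dots,v_n$ be the vertices of a relative geodesic with the same endpoints as $q$. By (F3) choose $u_i\in q$ near $v_i$, with $u_0$ and $u_n$ the endpoints. The subpaths $q[u_i,u_{i+1}]$ cover $q$. If $d(v_i,v_{i+1})=1$, this subpath has bounded length. Otherwise $v_i$ and $v_{i+1}$ lie in a common peripheral coset, which belongs to $\E$, and (F2) applies. This proves $(*)$.

For (M1), let $q$ be a $K$--quasigeodesic with endpoints $a,b\in Y$. If $a\in E\in\E$, choose $a_0\in H\cap\nb_\sigma(E)$ and a vertex $u$ of $q$ closest to $a_0$. By Lemma~\ref{lem:Turn}, both $[a_0,u]\,q[u,a]$ and $[a_0,u]\,q[u,b]$ are $(2K+1)$--quasigeodesics. The first stays near $E$ by (F2), and the second begins in $H$. Repeating this at $b$ reduces (M1) to $(*)$.

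For (M2), let $z\in\nb_R(E)\cap\nb_R(E')$ with $E\ne E'$. Choose $a,a'\in H$ within $\sigma$ of $E,E'$ respectively, and let $u$ be a vertex of $[a,z]$ closest to $a'$. By (F2) and Lemma~\ref{lem:Turn}, the geodesic $[a,z]$ stays near $E$, and $[z,u]\,[u,a']$ stays near $E'$. So $u$ is near $z$ by (F1). Apply $(*)$ to the vertex $u$ of the $3$--quasigeodesic $[a,u]\,[u,a']$. Either $u$ is near $H$, or there are $w\in[a,u]$ and $w'\in[u,a']$ near $H$ such that $w,u,w'$ are all near one cusp $E''$. If $E''\ne E$, then $u$ is near $w$ by (F1). Otherwise $E''\ne E'$, and $u$ is near $w'$. In all cases $z$ is near $H$.
\end{proof}

\section{Bounded packing of relatively Morse subgroups}\label{sec:Packing}

Let $H$, $\E$ and $Y$ be as in Definition~\ref{def:RelMorse}, with $Y$ being $\mu$--Morse. Let $E_1,\dots,E_k$ represent the $H$--orbits of cusps, let $P_i$ be the stabilizer of $E_i$, and let $Q_i=H\cap P_i$. Put $M=\mu(7)$, and let $M'\ge M$ be given by (M2) for $R=M+1$.

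\begin{lem}[Leaving a cusp]\label{lem:Track}
Let $q$ be a $7$--quasigeodesic from a point of a cusp $E$ to a point of $H$. Then $q$ stays in $\nb_M(E)$ before its first vertex in $\nb_{M'}(H)$.
\end{lem}

\begin{proof}
A vertex $v$ of $q$ outside $\nb_{M'}(H)$ lies in $\nb_M(E')$ for some cusp $E'$, by (M1). If its predecessor lies in $\nb_M(E)$, then $v\in\nb_{M+1}(E)\cap\nb_{M+1}(E')$, so $E'=E$. The lemma follows by induction along $q$.
\end{proof}

\begin{lem}[Projecting to a cusp]\label{lem:Gate}
There is a constant $C_1$ with the following property. If $y\in G$ and $w$ is a point of $E_i$ closest to $y$, then $d(w,Q_i)\le d(y,H)+C_1$.
\end{lem}

\begin{proof}
The intersection of bounded neighborhoods of two cosets lies in a bounded neighborhood of the intersection of their stabilizers \cite[Lemma~4.5]{HW}. So there is $C_0$ such that, for all $i$,
\[
\nb_{M+1}(E_i)\cap\nb_{M'}(H)\subseteq\nb_{C_0}(Q_i).
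\]
Let $h\in H$ be closest to $y$, and let $u\in[w,y]$ be closest to $h$. Then $q=[w,u]\,[u,h]$ is a $3$--quasigeodesic. By Lemma~\ref{lem:Track}, its first vertex $v$ in $\nb_{M'}(H)$ lies in $\nb_{M+1}(E_i)$, and hence in $\nb_{C_0}(Q_i)$.

If $d(w,u)\le M$, then $q$ has length at most $M+d(y,H)$. Otherwise the vertex of $[w,u]$ at distance $M+1$ from $w$ is outside $\nb_M(E_i)$, so $v$ comes no later than this vertex. Either way $d(w,v)\le d(y,H)+M+1$.
\end{proof}

\begin{lem}[Cosets with a common cusp]\label{lem:Common}
In a family of cosets of $H$ with pairwise distances at most $D$, at most $\sum_i\pack_{P_i,Q_i}(D+2C_1)$ members have a given cusp $E$.
\end{lem}

\begin{proof}
Each such member can be written $gH$ with $gE_i=E$ for some $i$. Fix $i$ and translate so that $E=E_i$. The members in question are then cosets $gH$ with $g\in P_i$, and they give distinct cosets $gQ_i$. Given two of them, choose $y\in gH$ within $D$ of $g'H$, and a point $w\in E_i$ closest to $y$. Lemma~\ref{lem:Gate}, translated by $g$ and by $g'$, gives $d(w,gQ_i)\le C_1$ and $d(w,g'Q_i)\le D+C_1$.
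\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Packing}]
Cosets meeting a ball of radius $D/2$ have pairwise distances at most $D$. The map $pQ_i\mapsto pH$ is injective on $P_i/Q_i$ and does not increase distances. This proves \eqref{eq:Lower}.

Let $\mathcal{A}$ be a finite family of cosets $gH$ with pairwise distances at most $D$. Apply Theorem~\ref{thm:Helly} to the sets $gY$, with $\epsilon=1/3$. We obtain a vertex $x$ within $R$ of each of them, where $R$ is an integer with $D\le R\le\frac43D+C_2$ and $C_2$ depends only on $\mu$. So each $A\in\mathcal{A}$ either meets the ball $\nb_R(x)$ or has a cusp $E_A$ that does. This ball meets at most $|\nb_R(x)|$ cosets of $H$ and at most $k|\nb_R(x)|$ translates of cusps. Lemma~\ref{lem:Common} now gives \eqref{eq:Upper}. The equivalence follows from \eqref{eq:Lower} and \eqref{eq:Upper}.

Suppose the cusps are isolated. Choose an integer $L$ greater than the diameter of $\nb_M(E)\cap\nb_M(E')$ for all distinct $E,E'\in G\E$. Call $A\in\mathcal{A}$ \emph{far} if $d(x,A)>3R+L+M'$. At most $\gr_H(3R+L+M')$ members are not far. By Lemma~\ref{lem:Common}, inequality \eqref{eq:Sharp} follows once we show that $E_A=E_{A'}$ whenever $A$ and $A'$ are far.

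Choose $y\in A\cap\nb_D(A')$, and let $\gamma$ be a geodesic from $x$ to $y$, parametrized by length. We claim that $\gamma([2R,2R+L])\subseteq\nb_M(E_B)$ for both $B\in\{A,A'\}$. By the choice of $L$, this implies $E_A=E_{A'}$.

Pick $x'\in E_B$ within $R$ of $x$, and $y'\in B$ within $R$ of $y$. Let $u$ be a vertex of $\gamma$ closest to $x'$, so that $d(x,u)\le2R$. Then $q=[x',u]\,\gamma[u,y]$ is a $3$--quasigeodesic. Its initial part $q_0$, ending at $\gamma(2R+L)$, lies in $\nb_{2R+L}(x)$. Hence $q_0$ is more than $R+M'$ from $B$. A vertex $u'$ of $q$ closest to $y'$ is within $R$ of $B$, so it comes after $q_0$. Thus $q[x',u']\,[u',y']$ is a $7$--quasigeodesic from $E_B$ to $B$ that begins with $q_0$. Lemma~\ref{lem:Track} gives $q_0\subseteq\nb_M(E_B)$, as claimed.
\end{proof}

\section{Relatively quasiconvex subgroups of infinite width}\label{sec:Width}

Let $(G,\PP)$ be relatively hyperbolic, acting on a fine hyperbolic graph $\mathcal{K}$ as in the definition. Subdividing if necessary, we assume there are no inversions. An element is \emph{loxodromic} if it has infinite order and is not conjugate into a member of $\PP$.

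\begin{thm}[Mart\'inez-Pedroza--Wise, Theorems 1.4 and 1.7, \cite{MPW}]\label{thm:MPW}
A subgroup $H\le G$ is relatively quasiconvex if and only if $\mathcal{K}$ has a nonempty, connected, quasi-isometrically embedded, $H$--invariant subgraph with finitely many $H$--orbits of edges.
\end{thm}

The next lemma is a ping-pong argument of the kind used in \cite{MP}.

\begin{lem}\label{lem:PingPong}
Let $P\in\PP$ be a proper subgroup. There is a loxodromic $x\in G$ such that, for every $Q\le P$ and every nonempty finite set $F\subseteq P$, the subgroup
\[
H=\langle\, Q,\ fxf^{-1}\ (f\in F)\,\rangle
\]
is relatively quasiconvex and satisfies $H\cap P=Q$.
\end{lem}

\begin{proof}
Let $v$ be the vertex of $\mathcal{K}$ fixed by $P$. Since $P$ is infinite and proper, $G$ contains a loxodromic element $g$ \cite[Corollary~4.5]{OsinElem}. It has positive translation length on $\mathcal{K}$ \cite[Corollary~4.20]{Osin}, and the action is acylindrical \cite[Proposition~5.2]{OsinAcyl}. So $g$ lies in a maximal virtually cyclic subgroup $V$, and the translates of $\langle g\rangle v$ by elements outside $V$ have uniformly bounded coarse intersections with $\langle g\rangle v$ \cite[Lemmas 6.5 and~6.7]{DGO}. Passing to a power, assume $\langle g\rangle$ is normal in $V$. The group $J=P\cap V$ is finite, and there is a constant $c$ bounding all the Gromov products $(g^av\mid pg^bv)_v$ with $a,b\in\Z$ and $p\in P-J$.

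Let $x$ be a high power of $g$. Consider $w=p_0x^{a_1}p_1\cdots x^{a_n}p_n$, where $p_i\in P$, all $a_i\ne0$, and $p_1,\dots,p_{n-1}\notin J$. The usual estimate for broken geodesics in a $\delta$--hyperbolic space gives
\begin{equation}\label{eq:Broken}
d_{\mathcal{K}}(v,wv)\ \ge\ \sum_i\bigl(d_{\mathcal{K}}(v,x^{a_i}v)-2c-2\delta\bigr)\ \ge\ \sum_i|a_i|.
\end{equation}
Hence $\langle P,x\rangle=P*_J(\langle x\rangle\rtimes J)$. Killing $x$ retracts this group onto $P$ and maps $H$ onto $Q$. Therefore $H\cap P=Q$.

Let $\mathcal{T}$ be the simple graph with vertex set $Hv$ whose edges are the $H$--translates of the pairs $\{v,fxv\}$ with $f\in F$. It is connected, because $Q$ fixes $v$ and $fxv=fxf^{-1}v$. A geodesic of length $n$ in $\mathcal{T}$ starting at $v$ has vertices $p_0x^{\pm1}\cdots p_{i-1}x^{\pm1}v$ with all $p_j\in P$. Moving elements of $J$ to the right, we may assume that each of $p_1,\dots,p_{n-1}$ is trivial or outside $J$. As the geodesic does not backtrack, no powers of $x$ cancel. So \eqref{eq:Broken} shows that $d_{\mathcal{T}}\le d_{\mathcal{K}}$ on $Hv$. The union of the $H$--translates of the geodesics $[v,fxv]\subseteq\mathcal{K}$ is therefore a subgraph as in Theorem~\ref{thm:MPW}.
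\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Width}]
That (2) implies (1) is \cite[Theorem~1.4]{HW}. For the finitely generated version, note that a relatively quasiconvex subgroup is hyperbolic relative to its infinite maximal parabolic subgroups \cite[Theorem~9.1]{Hruska}. These are finitely generated whenever the subgroup is \cite[Proposition~2.29]{Osin}.

Suppose now that $Q\le P$ does not have bounded packing in $P$. Then there is $D$ such that for each $n$ there are distinct cosets $p_1Q,\dots,p_nQ$ in $P$ with pairwise distances at most $D$. Let $F=P\cap\nb_D(1)$, and let $H$ be given by Lemma~\ref{lem:PingPong}. It is finitely generated if $Q$ is. Since $H\cap P=Q$, the cosets $p_iH$ are distinct. For any $i,j$ we can write $p_i^{-1}p_j=qfq'$ with $q,q'\in Q$ and $f\in F$. Then
\[
p_iHp_i^{-1}\cap p_jHp_j^{-1}=(p_iq)\bigl(H\cap fHf^{-1}\bigr)(p_iq)^{-1}.
\]
As $1\in F$, we have $x\in H$, so $H\cap fHf^{-1}$ contains the loxodromic element $fxf^{-1}$. Thus $H$ has infinite width.
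\end{proof}

\begin{exmp}
By Rubinstein--Wang \cite{RW}, some graph manifold group $P$ has a finitely generated surface subgroup without bounded packing; see \cite[Example~2.19]{HW}. The $3$--manifold group $P*\Z$, which is hyperbolic relative to $P$, therefore has a finitely generated relatively quasiconvex subgroup of infinite width. This subgroup has finite height by \cite[Theorem~1.4]{HW}.
\end{exmp}

\section{A triangle complex with small cancellation links}\label{sec:Complex}

The subgroup in Theorem~\ref{thm:Malnormal} will be the fundamental group of an infinite complex that collapses to a finite graph. In this section we build the complex and color its triangles so that no long chain of colors occurs in two places. Put
\[
n_0=2^{180}\qquad\text{and}\qquad \ell(n)=\bigl\lfloor\tfrac1{60}\log_2n\bigr\rfloor,
\]
so that $\ell(n)\ge3$ for $n>n_0$.

Take oriented edges $e_1,e_2,\dots$. For each $n>n_0$ in turn, we attach a triangle $T_n$ with boundary path $e_ae_be_n$, where $a$ and $b$ are distinct integers in $[n/2,n)$. We call $n$ the \emph{index} of $T_n$, and $e_a,e_b$ its \emph{parents}. The parents are chosen so that:
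\begin{enumerate}
\item[(T1)] no edge is a parent more than four times;
\item[(T2)] the parents of $T_n$ are not joined by a chain of at most $\frac14\log_2n$ earlier triangles, consecutive ones sharing a side.
\end{enumerate}
This is possible by the greedy method of Erd\H{o}s--Sachs \cite{ES}. Indeed, the edges $e_i$ with $n/2\le i<n$ have so far been used as parents fewer than $n$ times in total. So more than $n/4-1$ of them are still available. Each edge lies in at most five triangles, so the chains in (T2) reach at most $11^{(\log_2n)/4}<n/4-1$ edges from a given one. We take the lexicographically first admissible pair, which makes the construction computable.

Let $\Delta$ be the bipartite incidence graph of edges and triangles. A \emph{gallery} is the sequence of triangles along a path without backtracking in $\Delta$. A triangle shares a side with at most $12$ others. So at most $12^\ell$ galleries with $\ell$ terms have a given triangle in a given position.

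\begin{lem}\label{lem:Girth}
A gallery that starts at $T_n$ and has at most $6\ell(n)+1$ terms has distinct terms, and their indices lie in $[n^{0.9},n^{1.1}]$.
\end{lem}

\begin{proof}
The triangles containing $e_i$ have indices in $[i,2i]$. So consecutive indices differ by a factor of at most $2$, and $2^{6\ell(n)}\le n^{0.1}$ gives the second assertion. A repeated term yields an embedded cycle in $\Delta$ through at most $6\ell(n)$ triangles of the gallery. Let $T_m$ have the largest index among them. No earlier triangle contains $e_m$, so the rest of the cycle joins the parents of $T_m$. This contradicts (T2), since $6\ell(n)\le\frac14\log_2m$.
\end{proof}

The next lemma adapts Osajda's use of the Lov\'asz Local Lemma to label sequences of finite graphs \cite{Osajda}, which in turn builds on \cite{AGHR}. We use the following form \cite[Lemma~5.1.1]{AS}. Suppose finitely many events $A$ are each determined by some of a family of independent random variables. Suppose there are $x_A\in(0,1)$ with $\Pr(A)\le x_A\prod(1-x_{A'})$, where $A'$ ranges over the other events sharing a variable with $A$. Then with positive probability none of the events occurs.

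\begin{lem}\label{lem:Color}
There is a computable coloring of the triangles by finitely many colors with the following properties.
\begin{enumerate}
\item Distinct triangles with a common side have different colors.
\item Let $U=(U_i)$ and $V=(V_i)$ be galleries with $\ell(n)$ terms, starting at $T_n$ and $T_m$, where $n<m$. If $U_i\ne V_i$ for all $i$, then $U$ and $V$ have different color sequences.
\end{enumerate}
\end{lem}

\begin{proof}
A greedy coloring with $13$ colors satisfies (1). Taking a product of colorings, we need only arrange (2).

Let \emph{block} $j$ consist of the triangles with index in $[2^{2^j},2^{2^{j+1}})$. Consider a pair $(U,V)$ as in (2), and call $\ell=\ell(n)$ its \emph{length}. By Lemma~\ref{lem:Girth}, the larger of the indices of $U_i$ and $V_i$ always lies in $[m^{0.9},m^{1.1}]$, which meets at most two blocks. So there is $j$ such that the set $I$ of positions where this larger index is in block $j$ has at least $\ell/2$ elements. Assign the pair to the least such $j$. Only finitely many pairs are assigned to each block, since $m^{0.9}<2^{2^{j+1}}$.

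Suppose the blocks before $j$ have been colored. Color block $j$ uniformly and independently with $\kappa$ colors. For each pair assigned to $j$, let $A$ be the event that $U_i$ and $V_i$ have the same color for all $i\in I$. It depends on at most $2\ell$ random colors. Each of $U$ and $V$ has distinct terms, so each set $\{U_i,V_i\}$ meets at most two of the others. Hence at least $\ell/6$ of these sets with $i\in I$ are pairwise disjoint. Each contains a triangle of block $j$, so $\Pr(A)\le\kappa^{-\ell/6}$.

We count the events of length $\ell$ that depend on a given triangle $T$ of block $j$. Since $n<2^{120\ell}$, there are at most $2^{120\ell}12^\ell$ choices for $U$. If $T$ occurs in $V$, there are at most $\ell12^\ell$ choices for $V$. If $T$ occurs in $U$, its index is at most $n^{1.1}$, so all indices in blocks up to $j$ are less than $n^{2.2}<2^{264\ell}$. As $V$ has a term in these blocks, there are at most $2^{264\ell}\ell12^\ell$ choices for $V$. The total is at most $B^\ell$ for an absolute constant $B$.

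Put $x_A=e^{2\ell}\kappa^{-\ell/6}$, and fix $\kappa$, independent of $j$, such that
\[
\sum_{\ell\ge1}B^\ell e^{2\ell}\kappa^{-\ell/6}\le\tfrac12.
\]
The numbers $x_{A'}$ for the events sharing a variable with $A$ then have sum at most $\ell$. As $1-x\ge e^{-2x}$ on $[0,\frac12]$, we get $x_A\prod(1-x_{A'})\ge\kappa^{-\ell/6}$. So some coloring of block $j$ avoids all the events. Choosing the first one in a finite search, block by block, gives a computable coloring that satisfies (2).
\end{proof}

Fix such a coloring. Let $\Lambda$ be the graph whose vertices are the initial ends $e^-$ and terminal ends $e^+$ of the edges. For each triangle, with color $c$ and boundary $f_1f_2f_3$, and for each $j$ modulo $3$, the graph $\Lambda$ has an edge from $f_j^+$ to $f_{j+1}^-$ labelled by a letter $s_{c,j}$. These edges are the \emph{corners} of the triangle.

\begin{lem}\label{lem:SmallCanc}
The labelled graph $\Lambda$ has girth greater than $18$ and satisfies the graphical $C'(\frac16)$ condition. That is, the edges at each vertex have distinct labels, and if a subpath $p$ of an embedded cycle $\gamma$ has the same label as a different path, then $|p|<|\gamma|/6$.
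\end{lem}

\begin{proof}
The three sides of a triangle are distinct. So the corners at a vertex of $\Lambda$ belong to distinct triangles with a common side, and have distinct labels. For the same reason, a path without backtracking in $\Lambda$ determines a gallery. By Lemma~\ref{lem:Girth}, an embedded cycle through a corner of $T_n$ has length greater than $6\ell(n)\ge18$.

Let $p'\ne p$ have the same label as $p$, and let the first corners of $p$ and $p'$ belong to $T_n$ and $T_m$. Since labels at each vertex are distinct, the two paths have different corners in every position. Different corners with the same label belong to different triangles. Lemma~\ref{lem:Color}(2) now gives
\[
|p|<\ell(\min\{n,m\})\le\ell(n)<|\gamma|/6.\qedhere
\]
\end{proof}

The edges and triangles form a $2$--complex with one vertex for each component of $\Lambda$, and that component is the link of the vertex.

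\begin{lem}\label{lem:Z}
This complex has a component $Z$ with finitely many vertices and infinitely many edges, such that $\pi_1Z$ is free of finite rank.
\end{lem}

\begin{proof}
For $n>n_0$, each end of $e_n$ is adjacent in $\Lambda$ to an end of a parent. So every vertex lies in the finite graph formed by $e_1,\dots,e_{n_0}$. Adding $e_n$ together with $T_n$ is an elementary expansion, so the inclusion of this graph is a homotopy equivalence. In particular there are finitely many components, and one of them has infinitely many edges.
\end{proof}

\section{Malnormal does not imply relatively quasiconvex}\label{sec:Malnormal}

Let $P_0$ be the group generated by the finitely many letters $s_{c,j}$, with the labels of the embedded cycles of $\Lambda$ as relators. Lemma~\ref{lem:SmallCanc} has two consequences in graphical small cancellation theory.
\begin{enumerate}
\item[(S1)] A label preserving map from a component of $\Lambda$ to the Cayley graph of $P_0$ is an isometric embedding, and its image contains every geodesic between two of its vertices \cite[Lemma~2.15]{GS}.
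\item[(S2)] A nonempty reduced word that is trivial in $P_0$ is longer than half of some relator. (This is Greendlinger's lemma; see \cite[Lemmas 2.4 and~2.14]{GS}.) So the Cayley graph of $P_0$ has girth greater than $9$.
\end{enumerate}
The presentation is recursively enumerable, so by Higman's theorem \cite{Higman} $P_0$ embeds in a finitely presented group $P$. Some component of $\Lambda$ is infinite, so $P$ is infinite. Define the finitely presented group
\[
G=\bigl\langle\,P,\,t\ \bigm|\ t\,s_{c,1}\,t\,s_{c,2}\,t\,s_{c,3}=1\text{ for each color }c\,\bigr\rangle.
\]
Let $\Sigma$ be the graph with vertices $p^+$ and $p^-$ for $p\in P$, and an edge from $p^+$ to $(ps_{c,j})^-$ for all $p,c,j$. Forgetting signs is an immersion, bijective on edges, from $\Sigma$ to a disjoint union of copies of the Cayley graph of $P_0$. Hence $\Sigma$ has girth greater than $9$.

\begin{lem}\label{lem:X}
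The group $G$ acts on a $\CAT(-1)$ triangle complex $X$, freely on edges and on triangles, with one orbit of vertices. There is a vertex with stabilizer $P$ and link $\Sigma$. Moreover $G$ is hyperbolic relative to the proper subgroup $P$.
\end{lem}

\begin{proof}
The presentation describes a complex of groups with one vertex, one edge, and a triangle for each color. The vertex group is $P$, the other groups are trivial, and the link in the local development is $\Sigma$. Make each triangle an equilateral hyperbolic triangle with angles $\pi/4$. Embedded cycles in $\Sigma$ then have length greater than $2\pi$, so the complex of groups has curvature at most $-1$. It is therefore developable, with $\CAT(-1)$ development $X$ \cite[III.$\mathcal{C}$.4.17]{BH}.

Explicitly, $X$ has vertices $gP$ and an edge $\varepsilon(g)$ from $gP$ to $gtP$ for each $g\in G$. For each $g$ and $c$ it has a triangle of color $c$ with sides $\varepsilon(g)$, $\varepsilon(gts_{c,1})$ and $\varepsilon(gts_{c,1}ts_{c,2})$. In the link of the vertex $P$, the point $p^-$ is the initial end of $\varepsilon(p)$, and $p^+$ is the terminal end of $\varepsilon(pt^{-1})$.

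An embedded cycle of length $n$ in $X^{(1)}$ bounds a reduced diagram homeomorphic to a disc. Its interior vertices have degree at least $8$, so Euler's formula shows that it has at most $4n$ triangles. Thus $X^{(1)}$ is hyperbolic. The triangles of the disc are connected through shared sides, and each edge of $X$ lies in finitely many triangles. So only finitely many such cycles contain a given edge, and $X^{(1)}$ is fine. Finally, $P\ne G$ because killing $P$ gives the quotient $\Z/3$.
\end{proof}

\begin{lem}\label{lem:Embed}
There are an injection $\rho\colon\pi_1Z\to G$ and a $\rho$--equivariant, color preserving isomorphism from the universal cover $\widetilde Z$ onto a convex subcomplex of $X$. Each vertex link of this subcomplex is connected, and contains every geodesic of the link in $X$ between two of its vertices.
\end{lem}

\begin{proof}
Choose a label preserving map $\lambda$ from $\Lambda$ to the Cayley graph of $P_0$. For each edge $e$ of $Z$ put $\rho(e)=\lambda(e^-)\,t\,\lambda(e^+)^{-1}$. If a triangle has color $c$ and boundary $f_1f_2f_3$, then $\lambda(f_j^+)^{-1}\lambda(f_{j+1}^-)=s_{c,j}$, so
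\[
\rho(f_1)\rho(f_2)\rho(f_3)=\lambda(f_1^-)\,(t\,s_{c,1}\,t\,s_{c,2}\,t\,s_{c,3})\,\lambda(f_1^-)^{-1}=1.
\]
Thus $\rho$ defines a homomorphism on $\pi_1Z$. Multiplying along a path from the base vertex also assigns an element $g_z\in G$ to each vertex $z$ of $\widetilde Z$. Send $z$ to $g_zP$, and send the lift of $e$ starting at $z$ to $\varepsilon\bigl(g_z\lambda(e^-)\bigr)$. This extends over the triangles to an equivariant, color preserving map $\widetilde Z\to X$.

Up to translation by $g_z$, the map on the link of $z$ is $e^\pm\mapsto\lambda(e^\pm)^\pm$. It is an isometric embedding into $\Sigma$ by (S1). A geodesic of $\Sigma$ between two vertices of its image therefore projects to a geodesic of the Cayley graph. By (S1) again, it lies in the image. Hence $\widetilde Z\to X$ is locally an isometric embedding. Since $X$ is $\CAT(-1)$, it is an isometric embedding \cite[II.4.14]{BH}. In particular its image is convex and $\rho$ is injective.
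\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Malnormal}]
Let $H=\rho(\pi_1Z)$, a free group of finite rank. We identify $\widetilde Z$ with its image in $X$.

\emph{Nontrivial elements are loxodromic.} The group $H$ is torsion free and acts freely on $\widetilde Z$. An element of $H$ fixing a point of $X$ also fixes its projection to $\widetilde Z$, and so is trivial.

\emph{The subgroup is malnormal.} Suppose $1\ne h\in H\cap gHg^{-1}$. Cellular isometries of $X$ are semisimple \cite{Bridson}, so $h$ has an axis in each of the invariant convex subcomplexes $\widetilde Z$ and $g\widetilde Z$. Axes are unique in a $\CAT(-1)$ space. So $W=\widetilde Z\cap g\widetilde Z$ is a convex subcomplex containing a line.

By the last assertion of Lemma~\ref{lem:Embed}, every vertex link of $W$ is connected. It follows that the incidence graph of edges and triangles of $W$ is connected. The infinite cyclic group $\langle h\rangle$ acts freely on this graph, so the quotient graph contains an embedded cycle.

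The inclusions $W\subseteq\widetilde Z$ and $g^{-1}W\subseteq\widetilde Z$ induce two color preserving immersions of the quotient graph into $\Delta$. Traveling repeatedly around the cycle, we obtain two infinite galleries with the same color sequence. By Lemma~\ref{lem:Color}(2), they have the same triangle in some position. This means that some triangle $\tau$ of $W$ satisfies $g^{-1}\tau\in H\tau$. Since $G$ acts freely on triangles, $g\in H$.

\emph{The subgroup is not relatively quasiconvex.} Suppose otherwise, and let $\mathcal{L}\subseteq X^{(1)}$ be given by Theorem~\ref{thm:MPW}. Since $H$ acts freely and cocompactly on $\mathcal{L}$, this graph is locally finite. It is also quasi-isometrically embedded. So only finitely many elements of $H$ move any given vertex of $X^{(1)}$ a distance at most $2$.

On the other hand, by Lemma~\ref{lem:Z} there are infinitely many edges $f_0,f_1,\dots$ of $Z$ with a common initial vertex $z$ and a common terminal vertex. The loops $f_if_0^{-1}$ are pairwise nonhomotopic, since distinct edges of $X$ cannot have the same endpoints. They give infinitely many elements of $H$ that move one lift of $z$ a distance at most $2$, a contradiction.

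Finally, $H$ is distorted because undistorted subgroups are relatively quasiconvex \cite[Theorem~1.5]{Hruska}.
\end{proof}

The construction stores the whole infinite coloring in the peripheral subgroup, and it does not produce a word hyperbolic example. We leave the following open.

\begin{prob}
Does Theorem~\ref{thm:Malnormal} hold with virtually nilpotent peripheral subgroups, or with word hyperbolic ones? An example of the second kind would answer Swarup's question negatively.
\end{prob}

\begin{thebibliography}{99}

\bibitem{AGHR} N. Alon, J. Grytczuk, M. Ha{\l}uszczak, O. Riordan, \emph{Nonrepetitive colorings of graphs}, Random Structures Algorithms 21 (2002).

\bibitem{AS} N. Alon, J. Spencer, \emph{The probabilistic method}, Wiley.

\bibitem{AMST} Y. Antol\'in, M. Mj, A. Sisto, S. Taylor, \emph{Intersection properties of stable subgroups and bounded cohomology}, Indiana Univ. Math. J. 68 (2019).

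\bibitem{Bestvina} M. Bestvina, \emph{Questions in geometric group theory}, problem list (2004).

\bibitem{Bridson} M. Bridson, \emph{On the semisimplicity of polyhedral isometries}, Proc. Amer. Math. Soc. 127 (1999).

\bibitem{BH} M. Bridson, A. Haefliger, \emph{Metric spaces of non-positive curvature}, Springer (1999).

\bibitem{CDV} V. Chepoi, F. Dragan, Y. Vax\`es, \emph{Core congestion is inherent in hyperbolic networks}, Proc. ACM--SIAM Symposium on Discrete Algorithms (2017).

\bibitem{DGO} F. Dahmani, V. Guirardel, D. Osin, \emph{Hyperbolically embedded subgroups and rotating families in groups acting on hyperbolic spaces}, Mem. Amer. Math. Soc. 245 (2017).

\bibitem{DMS} C. Dru\c{t}u, S. Mozes, M. Sapir, \emph{Divergence in lattices in semisimple Lie groups and graphs of groups}, Trans. Amer. Math. Soc. 362 (2010).

\bibitem{DS} C. Dru\c{t}u, M. Sapir, \emph{Tree-graded spaces and asymptotic cones of groups}, Topology 44 (2005).

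\bibitem{ES} P. Erd\H{o}s, H. Sachs, \emph{Regul\"are Graphen gegebener Taillenweite mit minimaler Knotenzahl}, Wiss. Z. Martin-Luther-Univ. Halle-Wittenberg Math.-Natur. Reihe 12 (1963).

\bibitem{GMRS} R. Gitik, M. Mitra, E. Rips, M. Sageev, \emph{Widths of subgroups}, Trans. Amer. Math. Soc. 350 (1998).

\bibitem{GS} D. Gruber, A. Sisto, \emph{Infinitely presented graphical small cancellation groups are acylindrically hyperbolic}, Ann. Inst. Fourier 68 (2018).

\bibitem{HHP} T. Haettel, N. Hoda, H. Petyt, \emph{Coarse injectivity, hierarchical hyperbolicity, and semihyperbolicity}, Geom. Topol. 27 (2023).

\bibitem{Higman} G. Higman, \emph{Subgroups of finitely presented groups}, Proc. Roy. Soc. London Ser. A 262 (1961).

\bibitem{Hruska} G. C. Hruska, \emph{Relative hyperbolicity and relative quasiconvexity for countable groups}, Algebr. Geom. Topol. 10 (2010).

\bibitem{HW} G. C. Hruska, D. T. Wise, \emph{Packing subgroups in relatively hyperbolic groups}, Geom. Topol. 13 (2009).

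\bibitem{MP} E. Mart\'inez-Pedroza, \emph{Combination of quasiconvex subgroups of relatively hyperbolic groups}, Groups Geom. Dyn. 3 (2009).

\bibitem{MPW} E. Mart\'inez-Pedroza, D. T. Wise, \emph{Relative quasiconvexity using fine hyperbolic graphs}, Algebr. Geom. Topol. 11 (2011).

\bibitem{Osajda} D. Osajda, \emph{Small cancellation labellings of some infinite graphs and applications}, Acta Math. 225 (2020).

\bibitem{Osin} D. Osin, \emph{Relatively hyperbolic groups: Intrinsic geometry, algebraic properties, and algorithmic problems}, Mem. Amer. Math. Soc. 179 (2006).

\bibitem{OsinElem} D. Osin, \emph{Elementary subgroups of relatively hyperbolic groups and bounded generation}, Internat. J. Algebra Comput. 16 (2006).

\bibitem{OsinAcyl} D. Osin, \emph{Acylindrically hyperbolic groups}, Trans. Amer. Math. Soc. 368 (2016).

\bibitem{RW} J. H. Rubinstein, S. Wang, \emph{$\pi_1$--injective surfaces in graph manifolds}, Comment. Math. Helv. 73 (1998).

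\bibitem{Sardar} P. Sardar, \emph{Existence and non-existence of bounded packing in $\CAT(0)$ spaces and Gromov hyperbolic spaces}, arXiv:1510.07156.

\bibitem{Tran} H. C. Tran, \emph{On strongly quasiconvex subgroups}, Geom. Topol. 23 (2019).

\end{thebibliography}

\end{document}
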